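\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\dbl}{d_{\mathrm{bl}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Large Deviations\\ for Small Noise Diffusions Over Long Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
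\maketitle

\begin{abstract}
Budhiraja and Zoubouloglou proved two large deviation principles in a regime where the time horizon grows while the noise vanishes: one for the empirical measure of a gradient diffusion, and one for a slow-fast system. We deduce both from a single theorem with a short proof. The upper bound comes from one application of It\^o's formula to the potential. The lower bound comes from one feedback control, which makes the fast process follow any given square integrable path. No weak limits of controlled processes are taken and no stabilization estimates are needed. The hypotheses are weaker than the original ones: the potential may be nonconvex, and the noiseless dynamics may have many equilibria.
\end{abstract}

\section{Introduction}

This paper concerns rare events for diffusions that are observed for a long time and driven by a weak noise. The background is the theory of Donsker and Varadhan \cite{DV}. Let
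\[
dZ(t)=-\nabla\phi(Z(t))\,dt+s\,dB(t),
\]
where $\phi$ is a confining potential on $\RR^d$ and $B$ is a Brownian motion. For fixed $s>0$, that theory gives a large deviation principle (LDP) for the empirical measure $t^{-1}\int_0^t\delta_{Z(r)}\,dr$ as $t\to\infty$. Its rate function is finite only at absolutely continuous measures.

Budhiraja and Zoubouloglou \cite{BZ} take $t=1/\eps$ and let $s=s(\eps)$ tend to zero at an arbitrary rate. Their first theorem states that, under stability conditions on the drift, the empirical measure satisfies an LDP with speed $(\eps s^2(\eps))^{-1}$ and rate function
\begin{equation}\label{eq:intro}
\gamma\longmapsto \frac12\int_{\RR^d}\|\nabla\phi(y)\|^2\,\gamma(dy).
\end{equation}
It also has a version with state dependent noise. Their second and harder theorem couples such a diffusion to a slow component, and gives a joint LDP for the slow path and the occupation measure of the fast process. Neither theorem contains the other. We prove a result, Theorem \ref{thm:main}, that contains both.

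The functional \eqref{eq:intro} is also known from iterated limits. Di Ges\`u and Mariani \cite{DM} obtain it for multiwell potentials as the leading term in a $\Gamma$-expansion of the Donsker--Varadhan functional. Bertini, Gabrielli and Landim \cite{BGL} treat the empirical process of a nonreversible diffusion, with the two limits taken one after the other in either order. These results do not cover an arbitrary joint limit or the slow-fast system. Budhiraja and Cerrai \cite{BC} have extended the first theorem of \cite{BZ} to stochastic evolution equations, following the same plan of proof. We consider only finite dimensions.

\subsection{Proof Strategy.}

Like \cite{BZ}, we use the Bou\'e--Dupuis formula \cite{BoD} to pass to a stochastic control problem. For the model above, after rescaling time, the controlled process solves
\[
\eps\,d\bar Y=\big(u-\nabla\phi(\bar Y)\big)\,dt+s(\eps)\sqrt{\eps}\,dB ,
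\]
and the control $u$ costs $\frac12E\int_0^1\|u\|^2dt$.

For the upper bound, \cite{BZ} proves tightness of the joint occupation measures of state and control, and derives an orthogonality relation for their weak limits. We observe that the required inequality holds before any limit is taken. It\^o's formula for $\phi(\bar Y)$ gives, for every control,
\[
E\int_0^1\|\nabla\phi(\bar Y)\|^2dt\le E\int_0^1\|u\|^2dt+C\big(\eps+s^2(\eps)\big).
\]
The left side is twice the expected value of \eqref{eq:intro} at the empirical measure of $\bar Y$.

For the lower bound, \cite{BZ} approximates the target by finitely supported measures, steers the process from atom to atom, and holds it near each atom by a stabilization lemma. In the slow-fast case this is done on nested partitions of time that depend on $\eps$. We instead fix any $z\in L^2$ and use
\[
u=\nabla\phi(\bar Y)+z-\bar Y
\]
on the whole time interval. The drift becomes linear, and variation of constants shows that $\bar Y\to z$ in $L^2$. Hence $u\to\nabla\phi(z)$, which has exactly the right cost. It remains to approximate a general occupation measure by that of a path $z$. This deterministic step does not involve $\eps$ and takes a single rearrangement. Lemmas \ref{lem:chatter} and \ref{lem:track} below thus replace Sections 4.2, 4.3, 5.2 and 5.3 of \cite{BZ}.

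The ingredients have earlier sources. The energy inequality is a stochastic form of the classical completion of the square in the Freidlin--Wentzell action of a gradient system \cite{FW}. The same It\^o computation appears in \cite[Lemma 5.1]{BZ}, where it is used only for a moment bound. Cancelling the drift by feedback also appears in \cite{BZ}, on short transitional intervals. Comparing a controlled diffusion with the ODE driven by the same control is a familiar device; see for example \cite{MSZ}. Approximating measures by oscillating paths is the chattering principle of Young \cite{Y}, and tracking by a fast controlled variable is a theme of singular perturbation theory \cite{AG}. Our contribution is to combine these so that the limit identification and stabilization arguments become unnecessary.

Section \ref{sec:results} states the results and Section \ref{sec:var} sets up the control problem. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:deduce} deduces the two theorems of \cite{BZ}. No result of \cite{BZ} is used.

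\subsection{Notation and Terminology.}

We write $\|\cdot\|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_\infty$ for the supremum norm, and $\|\cdot\|_2$ for the norm of $L^2_j\doteq L^2([0,T]:\RR^j)$. Hessians are denoted by $\clh$, $\clh_x$, $\clh_y$. Throughout, $\eps\in(0,1)$, the number $s=s(\eps)\in(0,1)$ tends to $0$ with $\eps$, and
\[
h\doteq\eps s^2(\eps).
\]
The letter $C$ denotes a finite constant that depends only on the coefficients, the initial state and $T$. A constant $C_F$ may also depend on a test function $F$. Both can change from line to line.

Let $\clx\doteq\clc([0,T]:\RR^m)$, and let $\clp(\RR^d)$ be the space of probability measures on $\RR^d$. Let $\clm_1$ be the set of measures on $\RR^d\times[0,T]$ whose second marginal is Lebesgue measure. Both spaces of measures carry the weak topology. It is metrized by $\dbl(\nu,\nu')\doteq\sup_f|\int f\,d\nu-\int f\,d\nu'|$, where $f$ ranges over $1$-Lipschitz functions bounded by $1$. For $z\in L^2_d$ and $\nu\in\clm_1$, put
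\[
\nu^z(dy\,dt)\doteq\delta_{z(t)}(dy)\,dt,\qquad M_2(\nu)\doteq\int\|y\|^2\,\nu(dy\,dt),
\]
and let $\cln\doteq\{\nu\in\clm_1:M_2(\nu)<\infty\}$.

A \emph{rate function} is a $[0,\infty]$-valued function with compact level sets, and $\inf\emptyset=\infty$. We use the following standard criterion \cite[Theorem 1.8 and Corollary 1.10]{BuD}. Let $I$ be a rate function on a complete separable metric space, and let $\zeta^\eps$ be random elements of that space. If
\begin{equation}\label{eq:laplace}
\lim_{\eps\to0}-h\log Ee^{-F(\zeta^\eps)/h}=\inf(F+I)
\end{equation}
for all bounded Lipschitz $F$, then $\{\zeta^\eps\}$ satisfies the LDP with speed $1/h$ and rate function $I$.

\section{Main Results}\label{sec:results}

Sections \ref{sec:m1} and \ref{sec:m2} state Theorems 2.2 and 2.7 of \cite{BZ} with their original hypotheses. Section \ref{sec:m3} states the common generalization.

\subsection{Empirical Measure for Small Noise Diffusions.}\label{sec:m1}

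Let $B$ be a $p$-dimensional Brownian motion, let $\sigma:\RR^d\to\RR^{d\times p}$, and put $a\doteq\sigma\sigma^T$. On $[0,1]$ consider
\[
dY^\eps=-\frac1\eps\psi(Y^\eps)\,dt+\frac{s(\eps)}{\sqrt\eps}\sigma(Y^\eps)\,dB,\qquad Y^\eps(0)=y_0 .
\]

\begin{assumption}\label{as:1}\hfill
\begin{enumerate}
\item $\sigma$ is bounded and Lipschitz, and $a\ge c_a\Id$ for some $c_a>0$.
\item $\psi=a\nabla\phi$, where $\phi$ is $\clc^2$ with bounded Hessian, $\nabla\phi$ vanishes exactly at $0$, and $\|\nabla\phi(y)\|\to\infty$ as $\|y\|\to\infty$.
\item For each $x$, let $\clv_x(y)\doteq\psi(x+y)-\psi(x)$. The origin is the only equilibrium of $\dot y=-\clv_x(y)$, and it is globally asymptotically stable.
\item For each $x$ there are a $\clc^2$ function $V_x$ with bounded Hessian and constants $c_i=c_i(x)>0$ such that, for all $y$,
\[
\clv_x(y)\cdot\nabla V_x(y)\ge c_1\|y\|^2-c_2,\qquad 1+c_3\|y\|^2\le V_x(y)\le c_4(1+\|y\|^2).
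\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:1}
Under Assumption \ref{as:1},
\[
I_1(\gamma)\doteq\frac12\int_{\RR^d}\|\sigma^T(y)\nabla\phi(y)\|^2\,\gamma(dy)
\]
is a rate function on $\clp(\RR^d)$, and $\mu^\eps\doteq\int_0^1\delta_{Y^\eps(t)}\,dt$ satisfies the LDP with speed $(\eps s^2(\eps))^{-1}$ and rate function $I_1$.
\end{theorem}

\subsection{Multiscale System of Diffusions with Vanishing Noise.}\label{sec:m2}

Let $W$ and $B$ be independent Brownian motions of dimensions $k$ and $d$. On $[0,T]$ consider the $\RR^m\times\RR^d$-valued system
\begin{align*}
dX^\eps&=b(X^\eps,Y^\eps)\,dt+s(\eps)\sqrt\eps\,\alpha(X^\eps)\,dW, & X^\eps(0)&=x_0,\\
dY^\eps&=-\frac1\eps\nabla_yU(X^\eps,Y^\eps)\,dt+\frac{s(\eps)}{\sqrt\eps}\,dB, & Y^\eps(0)&=y_0,
\end{align*}
and let $\Lambda^\eps\doteq\nu^{Y^\eps}$ be the occupation measure of the fast component.

\begin{assumption}\label{as:2}
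The map $b$ is Lipschitz, $\alpha$ is bounded and Lipschitz, and $U$ is $\clc^2$. There are constants $L,L_1,L_2\in(0,\infty)$ for which the following hold.
\begin{enumerate}
\item[(a)] $\|\clh_yU(x,y)\|\le L$ and $\|\clh_xU(x,y)\|\le L(1+\|x\|+\|y\|)$ for all $x,y$.
\item[(b)] $\|\nabla_xU(x,y)\|\le L(1+\|x\|+\|y\|)$ for all $x,y$.
\item[(c)] $U(x,y)+\|\nabla_yU(x,y)\|^2\ge L_1\|y\|^2-L_2$ for all $x,y$.
\item[(d)] For each $(x,z)$, the origin is the only equilibrium of $\dot y=-\nabla_yU(x,y+z)+\nabla_yU(x,z)$, and it is globally asymptotically stable.
\item[(e)] $\nabla_yU$ is Lipschitz in $(x,y)$, and is bounded in $x$ for each fixed $y$.
\item[(f)] $\nabla_yU(x,\theta(x))\equiv0$ for some Lipschitz map $\theta:\RR^m\to\RR^d$.
\end{enumerate}
\end{assumption}

For $(\xi,\nu)\in\clx\times\clm_1$, let $\clu(\xi,\nu)$ be the set of $v\in L^2_k$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:ode}
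\xi(t)=x_0+\int_{\RR^d\times[0,t]}b(\xi(r),y)\,\nu(dy\,dr)+\int_0^t\alpha(\xi(r))v(r)\,dr .
\end{equation}

\begin{theorem}\label{thm:2}
Under Assumption \ref{as:2},
\[
I_2(\xi,\nu)\doteq\inf_{v\in\clu(\xi,\nu)}\Big\{\frac12\|v\|_2^2+\frac12\int\|\nabla_yU(\xi(t),y)\|^2\,\nu(dy\,dt)\Big\}
\]
is a rate function on $\clx\times\clm_1$, and $(X^\eps,\Lambda^\eps)$ satisfies the LDP with speed $(\eps s^2(\eps))^{-1}$ and rate function $I_2$.
\end{theorem}

\subsection{A Common Generalization.}\label{sec:m3}

Let $W$ and $B$ be independent Brownian motions of dimensions $k$ and $p$. With $a=\sigma\sigma^T$ as before, consider
\begin{equation}\label{eq:system}
\begin{aligned}
dX^\eps&=b(X^\eps,Y^\eps)\,dt+\sqrt h\,\alpha(X^\eps)\,dW, & X^\eps(0)&=x_0,\\
\eps\,dY^\eps&=-a(Y^\eps)\nabla_yU(X^\eps,Y^\eps)\,dt+\sqrt h\,\sigma(Y^\eps)\,dB,\quad & Y^\eps(0)&=y_0,
\end{aligned}
\end{equation}
and again put $\Lambda^\eps\doteq\nu^{Y^\eps}$.

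\begin{assumption}\label{as:main}
For some $L<\infty$ the following hold.
\begin{enumerate}
\item {[Coefficients]} The maps $b,\alpha,\sigma$ are Lipschitz, $\alpha$ and $\sigma$ are bounded, and $a\ge c_a\Id$ for some $c_a>0$.
\item {[Regularity]} $U$ is $\clc^2$, $\nabla_yU$ is Lipschitz, and
$\|\nabla_xU(x,y)\|+\|\clh_xU(x,y)\|\le L(1+\|x\|+\|y\|)$ for all $x,y$.
\item {[Confinement]} $U$ is bounded below, and $\|y\|\le L(1+\|x\|+\|\nabla_yU(x,y)\|)$ for all $x,y$.
\end{enumerate}
\end{assumption}

The coefficients of \eqref{eq:system} are then locally Lipschitz with linear growth, so there is a unique strong solution. Put $g(x,y)\doteq\sigma^T(y)\nabla_yU(x,y)$ and
\[
J(\xi,\nu,v)\doteq\frac12\|v\|_2^2+\frac12\int\|g(\xi(t),y)\|^2\,\nu(dy\,dt),\qquad
I(\xi,\nu)\doteq\inf_{v\in\clu(\xi,\nu)}J(\xi,\nu,v).
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:main}, $I$ is a rate function on $\clx\times\clm_1$, and the pair $(X^\eps,\Lambda^\eps)$ given by \eqref{eq:system} satisfies the LDP with speed $(\eps s^2(\eps))^{-1}$ and rate function $I$.
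\end{theorem}

\begin{remark}
Assumption \ref{as:2}(d) forces $U(x,\cdot)$ to be convex; see \eqref{eq:convex}. Assumption \ref{as:main} allows $U(x,y)=\frac12\|y\|^2+w(x,y)$ for any $\clc^2$ function $w$ that is bounded together with its first and second derivatives. Such a potential can have any number of wells.
\end{remark}

\section{A Variational Formula.}\label{sec:var}

Let $\beta$ be a $q$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. Let $\cla_b$ be the set of progressively measurable $\RR^q$-valued processes $w$ for which $\|w\|_2$ is a.s.\ bounded by a constant. The following is the formula of Bou\'e and Dupuis \cite{BoD}, in the form given in \cite[Theorem 8.3]{BuD}.

\begin{theorem}\label{thm:BD}
For every bounded Borel function $G$ on $\clc([0,T]:\RR^q)$,
\[
-\log Ee^{-G(\beta)}=\inf_{w\in\cla_b}E\Big[G\Big(\beta+\int_0^\cdot w(r)\,dr\Big)+\frac12\|w\|_2^2\Big].
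\]
\end{theorem}

Suppose that Assumption \ref{as:main} holds, and fix $\eps$. Call $(u,v,\bar X,\bar Y)$ a \emph{controlled system} if $u,v$ are progressively measurable, $E(\|u\|_2^2+\|v\|_2^2)<\infty$, and $(\bar X,\bar Y)$ is a continuous adapted solution of
\begin{equation}\label{eq:controlled}
\begin{aligned}
d\bar X&=\big[b(\bar X,\bar Y)+\alpha(\bar X)v\big]\,dt+\sqrt h\,\alpha(\bar X)\,dW, & \bar X(0)&=x_0,\\
\eps\,d\bar Y&=\sigma(\bar Y)\big[u-g(\bar X,\bar Y)\big]\,dt+\sqrt h\,\sigma(\bar Y)\,dB,\quad & \bar Y(0)&=y_0 .
\end{aligned}
\end{equation}
We write $\bar\Lambda\doteq\nu^{\bar Y}$. Since $\alpha,\sigma$ are bounded and $b,g$ grow at most linearly, Gr\"onwall's and Doob's inequalities give
\begin{equation}\label{eq:finite}
E\big(\|\bar X\|_\infty^2+\|\bar Y\|_\infty^2\big)<\infty .
\end{equation}
No uniformity in $\eps$ is claimed here.

For bounded continuous $F$ on $\clx\times\clm_1$ we have
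\begin{equation}\label{eq:rep}
\cll_\eps(F)\doteq-h\log Ee^{-F(X^\eps,\Lambda^\eps)/h}
=\inf E\Big[F(\bar X,\bar\Lambda)+\frac12\|u\|_2^2+\frac12\|v\|_2^2\Big],
\end{equation}
where the infimum is over all controlled systems. To see this, regard $F(X^\eps,\Lambda^\eps)/h$ as a function of $\beta=(B,W)$ and apply Theorem \ref{thm:BD} with $w=(u,v)/\sqrt h$. By Girsanov's theorem and pathwise uniqueness, shifting $\beta$ turns the solution of \eqref{eq:system} into that of \eqref{eq:controlled}. This gives \eqref{eq:rep} with $(u,v)$ restricted to $\cla_b$. For a general controlled system, switch the controls off when $\int_0^t(\|u\|^2+\|v\|^2)\,dr$ reaches $N$. The new controls are in $\cla_b$ and have no larger norm, and the solution is unchanged on $\{\|u\|_2^2+\|v\|_2^2<N\}$. The probability of this event tends to $1$ as $N\to\infty$, and $F$ is bounded. So the restriction does not change the infimum.

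\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

Assumption \ref{as:main} is in force in this section. Fix a bounded Lipschitz function $F$ on $\clx\times\clm_1$, and put $\kappa\doteq\inf(F+I)$. After two deterministic lemmas, we prove in Section \ref{sec:upper} that
\begin{equation}\label{eq:upper}
\liminf_{\eps\to0}\cll_\eps(F)\ge\kappa,
\end{equation}
and in Section \ref{sec:lower} that
\begin{equation}\label{eq:lower}
\limsup_{\eps\to0}\cll_\eps(F)\le\kappa .
\end{equation}
Section \ref{sec:level} shows that $I$ is a rate function. The theorem then follows from the criterion \eqref{eq:laplace}.

\subsection{Some Preliminary Estimates.}

The function $g$ is continuous and grows at most linearly. Since $\sigma$ is bounded and $\|g\|^2\ge c_a\|\nabla_yU\|^2$, it also satisfies
\begin{equation}\label{eq:g}
\|g(x,y)-g(x',y)\|\le C\|x-x'\|,\qquad \|y\|\le C\big(1+\|x\|+\|g(x,y)\|\big).
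\end{equation}
The second inequality shows that $I(\xi,\nu)=\infty$ unless $\nu\in\cln$.

For $\nu\in\cln$ and $v\in L^2_k$, equation \eqref{eq:ode} is an ODE whose vector field is integrable in time and has the integrable Lipschitz constant $C(1+\|v(t)\|)$. It therefore has a unique solution, which we denote by $\Gamma(\nu,v)$. Consequently
\begin{equation}\label{eq:kappa}
\kappa=\inf_{\nu\in\cln,\;v\in L^2_k}\Phi(\nu,v),\qquad
\Phi(\nu,v)\doteq F(\Gamma(\nu,v),\nu)+J(\Gamma(\nu,v),\nu,v),
\end{equation}
and $\kappa$ is finite. For an arbitrary $\xi\in\clx$, define the \emph{residual} $R(\xi,\nu,v)\in\clx$ as the left side of \eqref{eq:ode} minus the right side.

\begin{lemma}\label{lem:det}
Let $\xi,\xi'\in\clx$, $\nu\in\cln$, $v\in L^2_k$, and $\rho\doteq\|R(\xi,\nu,v)\|_\infty$. Then
\begin{enumerate}
\item[(a)] $\|\xi-\Gamma(\nu,v)\|_\infty\le e^{C(1+\|v\|_2)}\rho$;
\item[(b)] $\|\xi\|_\infty^2+M_2(\nu)\le C\big(1+J(\xi,\nu,v)+\rho^2\big)$;
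\item[(c)] $\big|J(\xi,\nu,v)^{1/2}-J(\xi',\nu,v)^{1/2}\big|\le C\|\xi-\xi'\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $D(t)\doteq\|\xi(t)-\Gamma(\nu,v)(t)\|$ satisfies $D(t)\le\rho+C\int_0^t(1+\|v(r)\|)D(r)\,dr$, so (a) follows from Gr\"onwall's lemma.

By \eqref{eq:g}, $\|b(x,y)\|\le C(1+\|x\|+\|g(x,y)\|)$. The Cauchy--Schwarz inequality then gives
\[
\|\xi(t)\|\le C\big(1+J(\xi,\nu,v)^{1/2}+\rho\big)+C\int_0^t\|\xi(r)\|\,dr ,
\]
and Gr\"onwall's lemma gives the bound on $\|\xi\|_\infty^2$ in (b). To bound $M_2(\nu)$, put $x=\xi(t)$ in the second inequality of \eqref{eq:g}, square, and integrate against $\nu$.

Part (c) follows from the triangle inequality in $L^2_k\oplus L^2(\nu:\RR^p)$ and the first inequality of \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lem:cont}
Suppose that $\nu_n\to\nu$ in $\clm_1$, that $\sup_nM_2(\nu_n)<\infty$, and that $v_n\to v$ weakly in $L^2_k$. Then $\nu\in\cln$ and $\Gamma(\nu_n,v_n)\to\Gamma(\nu,v)$ in $\clx$.
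\end{lemma}

\begin{proof}
Since $M_2$ is lower semicontinuous, $\nu\in\cln$. Put $\xi\doteq\Gamma(\nu,v)$ and $R_n\doteq R(\xi,\nu_n,v_n)$. For fixed $t$, the function $1_{[0,t]}(r)\,b(\xi(r),y)$ is continuous $\nu$-a.e. It grows at most linearly in $y$, so it is uniformly integrable with respect to $\{\nu_n\}$. Together with the weak convergence of $v_n$, this gives $R_n(t)\to R(\xi,\nu,v)(t)=0$.

The sequences $\|v_n\|_2$ and $M_2(\nu_n)$ are bounded. By Cauchy--Schwarz, the functions $R_n-\xi$ are therefore H\"older continuous of order $1/2$, uniformly in $n$. So $\{R_n\}$ is equicontinuous and $\|R_n\|_\infty\to0$. Now apply Lemma \ref{lem:det}(a).
\end{proof}

\subsection{LDP Upper Bound.}\label{sec:upper}

For a controlled system, write $\bar J\doteq J(\bar X,\bar\Lambda,v)$ and $\bar\rho\doteq\|R(\bar X,\bar\Lambda,v)\|_\infty$. By \eqref{eq:controlled} this residual is $\sqrt h\int_0^\cdot\alpha(\bar X)\,dW$, so Doob's inequality gives
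\begin{equation}\label{eq:rho}
E\bar\rho^{\,2}\le Ch .
\end{equation}
The next lemma says that every control pays at least $E\bar J$, up to a small error.

\begin{lemma}\label{lem:energy}
For every $\eps$ and every controlled system,
\[
\frac12E\big(\|u\|_2^2+\|v\|_2^2\big)\ge(1-C\eps)\,E\bar J-C(\eps+s^2).
\]
\end{lemma}

\begin{proof}
Evaluate all coefficients at $(\bar X(t),\bar Y(t))$. Since $W$ and $B$ are independent and $h/\eps=s^2$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\eps\big[U(\bar X(T),\bar Y(T))-U(x_0,y_0)\big]=\int_0^T\big(g\cdot u-\|g\|^2\big)\,dt+\int_0^T\eta\,dt+M(T),
\end{equation}
where $dM=\sqrt h\,g\cdot dB+\eps\sqrt h\,\nabla_xU\cdot\alpha\,dW$ and
\[
\eta\doteq\frac{s^2}2\tr(a\,\clh_yU)+\eps\,\nabla_xU\cdot(b+\alpha v)+\frac{\eps h}2\tr(\alpha\alpha^T\clh_xU).
\]
By \eqref{eq:finite}, $EM(T)=0$ and $E\bar J<\infty$. The Hessian $\clh_yU$ is bounded because $\nabla_yU$ is Lipschitz. Hence
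\[
|\eta|\le Cs^2+C\eps\big(1+\|\bar X(t)\|^2+\|\bar Y(t)\|^2+\|v(t)\|^2\big).
\]
Lemma \ref{lem:det}(b), \eqref{eq:rho} and the bound $\|v\|_2^2\le2\bar J$ now give $E\int_0^T|\eta|\,dt\le Cs^2+C\eps(1+E\bar J)$.

The left side of \eqref{eq:ito} is at least $-C\eps$, since $U$ is bounded below. Also $g\cdot u-\|g\|^2\le\frac12\|u\|^2-\frac12\|g\|^2$. Taking expectations,
\[
\frac12E\int_0^T\|g\|^2\,dt\le\frac12E\|u\|_2^2+C(\eps+s^2)+C\eps\,E\bar J .
\]
Adding $\frac12E\|v\|_2^2$ to both sides proves the lemma.
\end{proof}

\subsubsection{Proof of the LDP upper bound.}

We first show that for all $(\xi,\nu,v)\in\clx\times\cln\times L^2_k$, with $\rho\doteq\|R(\xi,\nu,v)\|_\infty$,
\begin{equation}\label{eq:pathwise}
F(\xi,\nu)+J(\xi,\nu,v)\ge\kappa-C_F(\rho+\rho^2).
\end{equation}
This is clear if $J(\xi,\nu,v)>\kappa+\|F\|_\infty$. Otherwise $J(\xi,\nu,v)$ and $\|v\|_2$ are at most $C_F$, and Lemma \ref{lem:det}(a) gives $\|\xi-\Gamma(\nu,v)\|_\infty\le C_F\rho$. By \eqref{eq:kappa}, the Lipschitz property of $F$ and Lemma \ref{lem:det}(c),
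\[
\kappa\le\Phi(\nu,v)\le F(\xi,\nu)+C_F\rho+\big(J(\xi,\nu,v)^{1/2}+C_F\rho\big)^2 .
\]
Expanding the square gives \eqref{eq:pathwise}.

Now take any controlled system and write $\bar F\doteq F(\bar X,\bar\Lambda)$. Applying \eqref{eq:pathwise} to $(\bar X,\bar\Lambda,v)$ and using \eqref{eq:rho}, we get $E[\bar F+\bar J]\ge\kappa-C_F\sqrt h$. Let $C$ be the constant of Lemma \ref{lem:energy}, and let $\eps<1/C$. Since $\sqrt h\le\eps+s^2$,
\begin{align*}
E\Big[\bar F+\frac12\|u\|_2^2+\frac12\|v\|_2^2\Big]
&\ge(1-C\eps)\,E[\bar F+\bar J]-C\eps\|F\|_\infty-C(\eps+s^2)\\
&\ge\kappa-C_F(\eps+s^2).
\end{align*}
The constants do not depend on the controlled system. So \eqref{eq:rep} gives $\cll_\eps(F)\ge\kappa-C_F(\eps+s^2)$, which proves \eqref{eq:upper}. \hfill\qed

\subsection{LDP Lower Bound.}\label{sec:lower}

We first show that occupation measures of paths suffice in \eqref{eq:kappa}. We use the standard fact that every probability measure on $\RR^d$ is the image of Lebesgue measure on $[0,1]$ under a Borel map \cite[Lemma 3.22]{K}.

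\begin{lemma}\label{lem:chatter}
We have $\kappa=\inf\{\Phi(\nu^z,v):z\in L^2_d,\ v\in L^2_k\}$.
\end{lemma}

\begin{proof}
Fix $\nu\in\cln$ and $v\in L^2_k$. By \eqref{eq:kappa} it is enough to find $z_n\in L^2_d$ with $\Phi(\nu^{z_n},v)\to\Phi(\nu,v)$.

Split $[0,T]$ into $n$ intervals of length $T/n$. For each such interval $\Delta$, the measure $\nu(\,\cdot\times\Delta)$ has mass $T/n$. It is therefore the image of Lebesgue measure on $\Delta$ under a Borel map, and we let $z_n$ equal this map on $\Delta$. Then $\nu_n\doteq\nu^{z_n}$ satisfies
\begin{equation}\label{eq:match}
\nu_n(\,\cdot\times\Delta)=\nu(\,\cdot\times\Delta)\qquad\text{for each of the intervals }\Delta .
\end{equation}
In particular $\nu_n$ and $\nu$ have the same first marginal, and $\|z_n\|_2^2=M_2(\nu_n)=M_2(\nu)<\infty$.

Let $f(y,t)$ be $1$-Lipschitz. Replacing $t$ by the left endpoint of its interval changes $f$ by at most $T/n$. By \eqref{eq:match}, the modified function has the same integral under $\nu_n$ and $\nu$. Hence $\dbl(\nu_n,\nu)\le2T^2/n$, and Lemma \ref{lem:cont} gives $\xi_n\doteq\Gamma(\nu_n,v)\to\xi\doteq\Gamma(\nu,v)$.

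The continuous function $\|g(\xi(t),y)\|^2$ is bounded by a multiple of $1+\|y\|^2$. It is uniformly integrable with respect to $\{\nu_n\}$, because these measures share the first marginal of $\nu$. So $J(\xi,\nu_n,v)\to J(\xi,\nu,v)$. By Lemma \ref{lem:det}(c), $J(\xi_n,\nu_n,v)$ has the same limit. As $F$ is continuous, $\Phi(\nu_n,v)\to\Phi(\nu,v)$.
\end{proof}

The next lemma makes the fast process follow a given path.

\begin{lemma}\label{lem:track}
Let $z\in L^2_d$, and let $\bar Y^\eps$ be the solution of
\begin{equation}\label{eq:track}
\eps\,d\bar Y^\eps=(z-\bar Y^\eps)\,dt+\sqrt h\,\sigma(\bar Y^\eps)\,dB,\qquad\bar Y^\eps(0)=y_0 .
\end{equation}
Then $E\|\bar Y^\eps-z\|_2^2\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The coefficients are Lipschitz in the state variable, so \eqref{eq:track} has a unique strong solution. Extend $z$ by zero outside $[0,T]$, and put $K_\eps(t)\doteq\eps^{-1}e^{-t/\eps}1_{\{t\ge0\}}$. By variation of constants,
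\[
\bar Y^\eps(t)=e^{-t/\eps}y_0+(K_\eps*z)(t)+\sqrt h\int_0^tK_\eps(t-r)\,\sigma(\bar Y^\eps(r))\,dB(r).
\]
The first term tends to $0$ in $L^2_d$. The second tends to $z$ in $L^2_d$, since $K_\eps$ is an approximate identity. By the It\^o isometry, the second moment of the third is at most $h\|\sigma\|_\infty^2/(2\eps)=s^2\|\sigma\|_\infty^2/2$ for every $t$.
\end{proof}

\subsubsection{Proof of the LDP lower bound.}

Fix $z\in L^2_d$ and $v\in L^2_k$, and put $\xi\doteq\Gamma(\nu^z,v)$. Let $\bar Y^\eps$ solve \eqref{eq:track}, and let $\bar X^\eps$ solve the first equation of \eqref{eq:controlled} with this $\bar Y^\eps$ and this $v$. Put $\bar\Lambda^\eps\doteq\nu^{\bar Y^\eps}$ and
\begin{equation}\label{eq:u}
u^\eps\doteq g(\bar X^\eps,\bar Y^\eps)+(\sigma^Ta^{-1})(\bar Y^\eps)\,(z-\bar Y^\eps).
\end{equation}
The matrix $\sigma^Ta^{-1}$ is bounded and $g$ grows at most linearly, so $E\|u^\eps\|_2^2<\infty$. Since $\sigma\sigma^Ta^{-1}=\Id$, the second equation of \eqref{eq:controlled} with $u=u^\eps$ is exactly \eqref{eq:track}. Thus $(u^\eps,v,\bar X^\eps,\bar Y^\eps)$ is a controlled system.

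We have $\dbl(\bar\Lambda^\eps,\nu^z)\le\int_0^T\|\bar Y^\eps-z\|\,dt$ and
\[
R(\bar X^\eps,\nu^z,v)(t)=\int_0^t\big[b(\bar X^\eps,\bar Y^\eps)-b(\bar X^\eps,z)\big]\,dr+\sqrt h\int_0^t\alpha(\bar X^\eps)\,dW .
\]
Hence $E\|R(\bar X^\eps,\nu^z,v)\|_\infty^2\le C\big(E\|\bar Y^\eps-z\|_2^2+h\big)$. Lemmas \ref{lem:track} and \ref{lem:det}(a) therefore give
\[
E\,\dbl(\bar\Lambda^\eps,\nu^z)\to0,\qquad E\|\bar X^\eps-\xi\|_\infty^2\to0 ,
\]
and so $EF(\bar X^\eps,\bar\Lambda^\eps)\to F(\xi,\nu^z)$.

Next, $(\bar X^\eps,\bar Y^\eps)\to(\xi,z)$ in $L^2(P\otimes dt)$. As $g$ is continuous with at most linear growth, Vitali's convergence theorem gives $g(\bar X^\eps,\bar Y^\eps)\to g(\xi,z)$ in $L^2(P\otimes dt)$. The second term of \eqref{eq:u} tends to $0$ in the same space. Thus $E\|u^\eps\|_2^2\to\|g(\xi,z)\|_2^2$, and \eqref{eq:rep} yields
\[
\limsup_{\eps\to0}\cll_\eps(F)\le F(\xi,\nu^z)+\frac12\|g(\xi,z)\|_2^2+\frac12\|v\|_2^2=\Phi(\nu^z,v).
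\]
Taking the infimum over $(z,v)$ and using Lemma \ref{lem:chatter} proves \eqref{eq:lower}. \hfill\qed

\subsection{Compactness of Level Sets of $I$.}\label{sec:level}

Suppose that $I(\xi_n,\nu_n)\le N<\infty$ for all $n$. Choose $v_n$ with $\xi_n=\Gamma(\nu_n,v_n)$ and $J(\xi_n,\nu_n,v_n)\le N+1/n$. Then $\|v_n\|_2$ is bounded, and so is $M_2(\nu_n)$ by Lemma \ref{lem:det}(b). In particular $\{\nu_n\}$ is tight. Along a subsequence, $v_n\to v$ weakly in $L^2_k$ and $\nu_n\to\nu$ in $\clm_1$. By Lemma \ref{lem:cont}, $\xi_n\to\xi\doteq\Gamma(\nu,v)$ along this subsequence.

The $L^2$ norm is weakly lower semicontinuous, and so is the integral of a nonnegative continuous function as a function of the measure. With Lemma \ref{lem:det}(c) this gives
\[
I(\xi,\nu)\le J(\xi,\nu,v)\le\liminf_nJ(\xi,\nu_n,v_n)=\liminf_nJ(\xi_n,\nu_n,v_n)\le N .
\]
Hence $\{I\le N\}$ is compact. This completes the proof of Theorem \ref{thm:main}. \hfill\qed

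\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}.}\label{sec:deduce}

In both cases parts 1 and 2 of Assumption \ref{as:main} are immediate, so only confinement has to be checked.

\subsection{Proof of Theorem \ref{thm:1}.}

In \eqref{eq:system} take $T=1$, $m=k=1$, $x_0=0$, $b=0$, $\alpha=0$ and $U(x,y)=\phi(y)$. Since $\nabla\phi(0)=0$, we have $\clv_0=\psi$. Along any solution of $\dot y=-\psi(y)$,
\[
\frac{d}{dt}\phi(y(t))=-\|\sigma^T(y(t))\nabla\phi(y(t))\|^2\le0 ,
\]
and $y(t)\to0$ by Assumption \ref{as:1}(3). Hence $\phi\ge\phi(0)$.

The gradient of $V_0$ grows at most linearly, so Assumption \ref{as:1}(4) gives
\[
c_1\|y\|^2-c_2\le\psi(y)\cdot\nabla V_0(y)\le C\|\nabla\phi(y)\|(1+\|y\|).
\]
By Young's inequality, $\|y\|\le C(1+\|\nabla\phi(y)\|)$. So Theorem \ref{thm:main} applies.

Let $\pi(\xi,\nu)\doteq\nu(\,\cdot\times[0,1])$. This map is continuous, and $\mu^\eps=\pi(X^\eps,\Lambda^\eps)$. Here $I(\xi,\nu)=I_1(\pi(\xi,\nu))$ if $\xi\equiv0$, and $I(\xi,\nu)=\infty$ otherwise. Every $\gamma\in\clp(\RR^d)$ equals $\pi(0,\gamma\otimes dt)$, so $\inf_{\pi^{-1}(\gamma)}I=I_1(\gamma)$. The theorem follows from the contraction principle \cite[Theorem 4.2.1]{DZ}. \hfill\qed

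\subsection{Proof of Theorem \ref{thm:2}.}

Take $p=d$ and $\sigma=\Id$, so that $I=I_2$. Fix $(x,z)$. After translation by $z$, the ODE in Assumption \ref{as:2}(d) is the gradient flow of $y\mapsto U(x,y)-y\cdot\nabla_yU(x,z)$. This function is nonincreasing along the flow, and every trajectory converges to $z$. So $z$ is a global minimizer, that is,
\begin{equation}\label{eq:convex}
U(x,y)\ge U(x,z)+\nabla_yU(x,z)\cdot(y-z)\qquad\text{for all }x,y,z .
\end{equation}
Take $z=\theta(x)$ and use (c) at the point $(x,\theta(x))$. This gives $U(x,y)\ge U(x,\theta(x))\ge-L_2$, so $U$ is bounded below.

Next, \eqref{eq:convex} with $(0,y)$ in place of $(y,z)$ gives $U(x,y)\le U(x,0)+\nabla_yU(x,y)\cdot y$. By (b), $U(x,0)\le C(1+\|x\|^2)$. Substituting in (c),
\[
L_1\|y\|^2\le C(1+\|x\|^2)+\|\nabla_yU(x,y)\|\,\|y\|+\|\nabla_yU(x,y)\|^2 .
\]
By Young's inequality, $\|y\|\le C(1+\|x\|+\|\nabla_yU(x,y)\|)$. Thus Assumption \ref{as:main} holds, and Theorem \ref{thm:main} gives the result. \hfill\qed

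{\footnotesize
\begin{thebibliography}{99}

\bibitem{AG} Z.~Artstein and V.~Gaitsgory. Tracking fast trajectories along a slow dynamics: a singular perturbations approach. \emph{SIAM J. Control Optim.} 35 (1997), 1487--1507.

\bibitem{BGL} L.~Bertini, D.~Gabrielli and C.~Landim. Large deviations for diffusions: Donsker--Varadhan meet Freidlin--Wentzell. arXiv:2211.02593, 2022.

\bibitem{BoD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BC} A.~Budhiraja and S.~Cerrai. Large deviations for long-time occupation measures of stochastic evolution equations with small, asymptotically rough noise. arXiv:2607.17255, 2026.

\bibitem{BuD} A.~Budhiraja and P.~Dupuis. \emph{Analysis and Approximation of Rare Events: Representations and Weak Convergence Methods}. Springer, 2019.

\bibitem{BZ} A.~Budhiraja and P.~Zoubouloglou. Large deviations for small noise diffusions over long time. \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024), 1--63. Statements and numbering are cited from arXiv:2207.07282.

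\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DM} G.~Di Ges\`u and M.~Mariani. Full metastable asymptotic of the Fisher information. \emph{SIAM J. Math. Anal.} 49 (2017), 3048--3072.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, III. \emph{Comm. Pure Appl. Math.} 29 (1976), 389--461.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

\bibitem{K} O.~Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh and T.~Zhang. Large deviation principles of obstacle problems for quasilinear stochastic PDEs. \emph{Appl. Math. Optim.} 83 (2021), 849--879.

\bibitem{Y} L.~C.~Young. \emph{Lectures on the Calculus of Variations and Optimal Control Theory}. Saunders, 1969.

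\end{thebibliography}
}

\end{document}
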